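\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Id}{Id}

\begin{document}

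\title{Categorical diagonalization by primary decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Diagonalization Theorem of Elias and Hogancamp categorifies the construction of eigenprojections by Lagrange interpolation. We give a short proof of it. Infinite complexes are controlled by a form of Nakayama's lemma, and the decomposition of identity comes from the induction which proves the primary decomposition theorem in linear algebra. The proof works in any triangulated monoidal category and makes one of the original hypotheses redundant. We also determine exactly which module categories satisfy the tightness clause of the theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

In this paper we give a new proof of the main theorem of \cite{EH}. That theorem begins with an object $F$ of a monoidal homotopy category, together with \emph{eigenmaps} $\alpha_i\colon\lambda_i\to F$ from scalar objects, such that the tensor product of the cones of the $\alpha_i$ is zero. Under a convergence hypothesis on the scalars, it says that certain explicit infinite complexes $\bP_i$ are orthogonal idempotents, that they are the layers of a filtration of the monoidal identity, and that they project to the eigencategories of $F$.

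The original proof contracts infinite twisted complexes and regroups the vertices of a large cube. We replace these steps by two observations. First, each infinite complex which has to vanish is isomorphic to a shift of itself, and the convergence hypothesis forces any such object to be zero. Second, the filtration does not have to be built out of the $\bP_i$. An easy induction produces \emph{some} filtration by eigenobjects, and applying $\bP_i$ to it shows that its $i$-th layer is $\bP_i$.

\subsection{Structure of the paper}
Part 1 is introductory. In \S\ref{sec:summary} we state the theorem and compare our proof with earlier work, and in \S\ref{sec:subtle} we explain why the tightness clause needs a condition on the module category. Part 2 contains the proof, which uses no result of \cite{EH}. We recall standard facts on triangulated categories in \S\ref{sec:ext}, treat two eigenmaps at a time in \S\ref{sec:interp}, and prove the theorem in \S\ref{sec:diag}. Two further consequences are recorded in \S\ref{sec:gen}.

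\part{Introduction}

\section{Summary of the argument}\label{sec:summary}

\subsection{Primary decomposition in linear algebra}\label{ss:LA}
Let $f$ be a linear operator and $\kappa_0,\dots,\kappa_r$ scalars with invertible differences. Put
\[
c_{j,i}=\frac{f-\kappa_j}{\kappa_i-\kappa_j},\qquad p_i=\prod_{j\ne i}c_{j,i}.
\]
Suppose that a vector $v$ is killed by $\prod_{k\in J}(f-\kappa_k)$, and choose $i\neq j$ in $J$. Then $v=c_{i,j}v+c_{j,i}v$. The first summand is killed by the product over $J\smallsetminus\{i\}$, and the second by the product over $J\smallsetminus\{j\}$. By induction, $v$ is a sum of eigenvectors $v_k$. Since $p_i$ fixes $v_i$ and kills the others, $v_i=p_iv$. This is the argument we categorify.

\subsection{Scalars and smallness}
Let $(\cA,\otimes,\one)$ be a triangulated monoidal category, so that $\otimes$ is exact in each variable. We write $XY$ for $X\otimes Y$, and $X=0$ when $X$ is a zero object. Actions of $\cA$ on triangulated categories are also exact in each variable. The setting of \cite{EH} is that of a \emph{monoidal homotopy category}, meaning a full triangulated subcategory of the homotopy category $\cK(\cB)$ of an additive monoidal category, with the induced tensor product.

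The \emph{scalar objects} of $\cA$ are the images of the objects of a fixed symmetric monoidal category under a braided functor to the Drinfeld center of $\cA$. We use only that scalars are closed under tensor products, and that $\lambda X\cong X\lambda$ for every scalar $\lambda$ and every $X\in\cA$. A scalar is \emph{invertible} if it has a tensor inverse which is a scalar.

\begin{definition}\label{def:small}
Let $\cA$ act on $\cV$. A scalar $q$ is \emph{small on $\cV$} if, for every $N\in\cV$, the sum $\bigoplus_{n\ge0}q^nN$ and the product $\prod_{n\ge0}q^nN$ exist and the canonical map between them is an isomorphism. We call $q$ \emph{small} if it is small on $\cA$.
\end{definition}

For $\cV=\cA$ this is the condition of \cite[\S7.1]{EH}. We have made explicit that sum and product are identified by the canonical map.

\begin{example}
Let $\cB$ act on an additive category $\mathcal W$, so that $\cK^-(\cB)$ acts on $\cK^-(\mathcal W)$. A scalar supported in strictly negative homological degrees, such as $\one[d]$ with $d>0$, is small on both categories, because the sums are finite in each degree.
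\end{example}

\subsection{The statement}\label{ss:statement}
Fix $F\in\cA$. Call a family of morphisms $\alpha_i\colon\lambda_i\to F$, indexed by $I=\{0,\dots,r\}$, \emph{admissible} if the $\lambda_i$ are invertible scalars and $\lambda_i^{-1}\lambda_j$ is small whenever $i<j$. Write $\Lambda_i=\Cone(\alpha_i)$. When $\cA$ acts on $\cV$, the $i$-th \emph{eigencategory} is the full triangulated subcategory
\[
\cV_i=\{M\in\cV : \Lambda_iM=0\}.
\]
In \cite[\S6.3]{EH} the family is called a \emph{prespectrum} if the following hold.
\begin{itemize}
\item[(PD1)] The tensor product of the $\Lambda_i$, $i\in I$, vanishes in every order.
\item[(PD2)] No proper subset of $I$ has this property.
\item[(PD3)] Every tensor product of the $\Lambda_i$ in which each occurs at least once vanishes.
\end{itemize}

The analog of $c_{j,i}$ is the complex $\bC_{j,i}$ of Elias and Hogancamp, which we recall in Definition \ref{def:C}. The analog of $p_i$ is
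\[
\bP_i=\bigotimes_{j\ne i}\bC_{j,i},
\]
with the factors in any chosen order. The following is \cite[Theorems 1.22 and 8.1]{EH}, for a wider class of categories and without assuming (PD3).

\begin{theorem}[Diagonalization Theorem]\label{thm:main}
Let $\cA$ be a triangulated monoidal category and $\{\alpha_i\colon\lambda_i\to F\}_{i\in I}$ an admissible family satisfying \textup{(PD1)} and \textup{(PD2)}.
\begin{enumerate}
\item Each $\bP_i$ is nonzero, $\bP_i\bP_i\cong\bP_i$, and $\bP_j\bP_i=0$ for $j\ne i$.
\item $\Lambda_i\bP_i=0=\bP_i\Lambda_i$.
\item $\one$ is an iterated extension of $\bP_r,\dots,\bP_0$, in this order. If $\cA$ is a monoidal homotopy category, then $\one\simeq(\bigoplus_i\bP_i,d)$, where the component $\bP_i\to\bP_j$ of $d$ is zero for $j<i$ and is the differential of $\bP_i$ for $j=i$.
\item \textup{(Tightness.)} Let $\cA$ act on a triangulated category $\cV$ with $\cV_i\cap\cV_j=0$ for all $i<j$. This condition is automatic if the scalars $\lambda_i^{-1}\lambda_j$, $i<j$, are small on $\cV$. Then for $M\in\cV$ one has $\Lambda_iM=0$ if and only if $\bP_iM\cong M$.
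\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:sharp}
In \cite{EH} tightness is worded with no condition on $\cV$. The proof there treats $\bC_{i,j}M$ as a locally finite convolution, and so tacitly assumes that the action respects the infinite sums. For arbitrary exact actions the assertion is false, as we show in \S\ref{sec:subtle}. Part (4) covers every action for which it is true, because its conclusion implies its hypothesis: an object $M\in\cV_i\cap\cV_j$ would satisfy $M\cong\bP_i\bP_jM=0$.
\end{remark}

\subsection{Connections to earlier work}
The only previous proof we know is that of \cite[\S8]{EH}, which is arranged to give a relative version as well. It tensors together one triangle for each pair of indices, obtaining a cube with $2^{\binom{r+1}{2}}$ vertices. Some vertices are shown to vanish, by means of (PD3) and the contraction of convolutions indexed by orthants in $\Z^m$. The rest are partitioned into convex subsets, and the contribution of each subset is identified with one $\bP_i$. This rests on a calculus of twisted complexes over infinite posets, with chain conditions, reassociation and simultaneous simplification. We need neither the cube nor this calculus. In particular we confirm the suggestion in \cite[\S4.7]{EH} that less structure than a dg enhancement might suffice.

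The objects $\bC_{j,i}$, the triangles of Lemma \ref{lem:triangles}, and the description of a zigzag complex as a single cone are due to Elias and Hogancamp \cite[\S7.2, \S A.2]{EH}. They also prove instances of Lemma \ref{lem:sub}, by simultaneous simplification. Our other ingredients are classical. Lemma \ref{lem:nak} is an Eilenberg swindle. The vanishing of morphisms in Lemma \ref{lem:eigen} follows the usual argument for complementary idempotents, for which see \cite{Hog17}. The reordering of extensions in Proposition \ref{prop:primary} is standard for semiorthogonal decompositions \cite{BK}.

Gorsky, Negu\c{t} and Rasmussen \cite{GNR} interpret categorical diagonalization in terms of projective space. Hogancamp \cite{Hog20} constructs many of the idempotents arising in applications by a bar construction, without eigenmaps. Nakano, Vashaw and Yakimov \cite{NVY} prove a Chinese remainder theorem for compactly generated monoidal triangulated categories, which yields direct sum decompositions rather than filtrations. We use none of these results.

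\section{A subtlety of tightness}\label{sec:subtle}

This section only serves to justify Remark \ref{rmk:sharp}.

\subsection{Example: the group of order two}
We take the running example of \cite[\S1.5]{EH}. Let $A=\Z[x]/(x^2-1)$, let $\cB$ be the category of finitely generated $A$-modules which are free over $\Z$, with tensor product $\otimes_\Z$, and let $\cA=\cK^-(\cB)$. Consider
\[
F=\big(A\xrightarrow{\,x-1\,}A\longrightarrow\Z\big),
\]
in degrees $0,1,2$. Let $\alpha_0\colon\Z[-2]\to F$ include the last term, and let $\alpha_1\colon\Z\to F$ send $1$ to $1+x$. This family is admissible. The cone $\Lambda_0\simeq(A\xrightarrow{x-1}A)$ has nonzero homology. The cone $\Lambda_1$ is acyclic, but is not contractible since $A\to\Z$ does not split. Finally $A\otimes\Lambda_1$ is a bounded acyclic complex of free modules, hence contractible. So (PD1) and (PD2) hold.

\subsection{An action with a common eigenobject}
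The functor $\cA\to D^-(A)$ is exact and monoidal, and $\Ext^*_A(\Z,\Z)=\Z[u]/(2u)$ with $u$ in degree $2$. Tensoring with $u^n$ gives natural maps $u^n_X\colon X\to X[2n]$ in $D^-(A)$. As in \cite[\S2]{Bal}, let $\cI\subset\cA$ consist of the complexes $X$ with $u^n_X=0$ for some $n$.

Clearly $\cI$ is closed under shifts, summands, and tensoring with any object. If $X\to Y\to Z\to X[1]$ is distinguished and $u^m_X=0=u^n_Z$, then $u_Y^n$ factors through $X[2n]$, so $u_Y^{m+n}=0$. Thus $\cI$ is a thick tensor ideal, and $\cA$ acts on the Verdier quotient $\cV=\cA/\cI$.

The ideal $\cI$ contains the acyclic complex $\Lambda_1$. It contains $A$, since $\Ext_A^2(A,A)=0$, and hence it contains $\Lambda_0$. It does not contain $\Z$, since $u$ is not nilpotent. So the image of $\Z$ is a nonzero object of $\cV_0\cap\cV_1$. It cannot be fixed by two orthogonal idempotents, and tightness fails for $\cV$.

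\part{The proof}

\section{Extensions and convolutions}\label{sec:ext}

For classes of objects $\mathcal X,\mathcal Y$ in a triangulated category, let $\mathcal X*\mathcal Y$ be the class of all $M$ which lie in a distinguished triangle $X\to M\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. The operation $*$ is associative \cite[1.3.10]{BBD}. Letting an object stand for its isomorphism class, we say that $M$ is an \emph{iterated extension} of $L_r,\dots,L_0$ if $M\in L_r*\cdots*L_0$. An exact functor $H$ preserves this relation, so
\begin{equation}\label{eq:layer}
M\in L_r*\cdots*L_0\ \text{ and }\ H(L_k)=0\text{ for all }k\ne i\quad\Longrightarrow\quad H(M)\cong H(L_i).
\end{equation}

\begin{lemma}\label{lem:conv}
In a homotopy category, if $M\in L_r*\cdots*L_0$, then $M\simeq(\bigoplus_kL_k,d)$, where $d$ is lower triangular with diagonal entries $d_{L_k}$.
\end{lemma}

\begin{proof}
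For $r>0$, choose a distinguished triangle $M'\to M\to L_0\xrightarrow{\delta}M'[1]$ with $M'\in L_r*\cdots*L_1$. By induction we may take $M'$ to be of the stated form. Then $M\simeq\Cone(\delta)[-1]$, which is $L_0\oplus M'$ with differential $\left(\begin{smallmatrix}d_{L_0}&0\\-\delta&d_{M'}\end{smallmatrix}\right)$.
\end{proof}

\begin{lemma}\label{lem:block}
If $\phi=\left(\begin{smallmatrix}f&h\\0&f'\end{smallmatrix}\right)\colon X\oplus X'\to Y\oplus Y'$, then $\Cone(\phi)\in\Cone(f)*\Cone(f')$.
\end{lemma}

\begin{proof}
For complexes, $\Cone(f)$ is a termwise split subcomplex with quotient $\Cone(f')$. In general, any commutative square extends to a commutative $3\times3$ diagram whose rows and columns form distinguished triangles \cite[1.1.11]{BBD}. Apply this to the square formed by $f$, $\phi$ and the inclusions of $X$ and $Y$. The resulting map $X'\to Y'$ is compatible with $\phi$ and the projections, so it is $f'$.
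\end{proof}

\section{Interpolation complexes}\label{sec:interp}

\subsection{Smallness and Nakayama's lemma}
Apart from the existence of the sums, smallness enters only through the next lemma. For bounded above complexes and $q=\one[d]$, it says that a complex equivalent to its own shift is contractible.

\begin{lemma}\label{lem:nak}
If $q$ is small on $\cV$, and $N\in\cV$ satisfies $qN\cong N$, then $N=0$.
\end{lemma}

\begin{proof}
Every $q^nN$ is isomorphic to $N$. Hence there is an object $S$ which is both a sum and a product of copies of $N$ indexed by $n\ge0$, with structure maps satisfying $\pi_m\iota_n=\delta_{mn}\Id_N$. Define $\Delta\colon N\to S$, $\nabla\colon S\to N$ and $t\colon S\to S$ by $\pi_n\Delta=\Id_N$, $\nabla\iota_n=\Id_N$ and $t\iota_n=\iota_{n+1}$. Composing with each $\iota_m$ shows that $\nabla t=\nabla$, $\pi_0t=0$ and $\pi_{n+1}t=\pi_n$. Composing with each $\pi_n$ then shows that $\iota_0=\Delta-t\Delta$. Therefore $\Id_N=\nabla\iota_0=\nabla\Delta-\nabla t\Delta=0$.
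\end{proof}

\subsection{The zigzag}
From now on, fix an admissible family $\{\alpha_i\}_{i\in I}$.

\begin{definition}\label{def:C}
Let $i<j$. Put $q=\lambda_i^{-1}\lambda_j$, $G=\lambda_i^{-1}F$, $a=\lambda_i^{-1}\alpha_j$ and $b=-\lambda_i^{-1}\alpha_i$, and form the diagram
\[
\one\xrightarrow{\ b\ }G\xleftarrow{\ a\ }q\xrightarrow{\ qb\ }qG\xleftarrow{\ qa\ }q^2\xrightarrow{\ q^2b\ }q^2G\longleftarrow\cdots .
\]
Delete the first $k$ vertices. The remaining edges define a morphism from the sum of the remaining vertices $q^n$ to the sum of the remaining vertices $q^nG$. Let $Z_k$ be its cone, and set
\[
\bC_{i,j}=Z_0[-1],\qquad \bC_{j,i}=Z_1.
\]
\end{definition}

The sums exist because $q$ is small. In a homotopy category $Z_k$ is the total complex of the truncated zigzag, so these are the complexes of \cite[\S7.2, \S A.2]{EH}. (Signs on the edges do not affect the isomorphism class.)

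\begin{lemma}\label{lem:triangles}
For $i<j$ and $q=\lambda_i^{-1}\lambda_j$ there are distinguished triangles
\begin{gather}
\bC_{i,j}\longrightarrow\one\xrightarrow{\ \eta\ }\bC_{j,i}\longrightarrow\bC_{i,j}[1],\label{eq:unit}\\
\lambda_i^{-1}\Lambda_i[-1]\longrightarrow\bC_{i,j}\longrightarrow q\,\bC_{i,j}\longrightarrow\lambda_i^{-1}\Lambda_i,\label{eq:per1}\\
q\,\bC_{j,i}\longrightarrow\bC_{j,i}\longrightarrow\lambda_i^{-1}\Lambda_j\longrightarrow q\,\bC_{j,i}[1].\label{eq:per2}
\end{gather}
\end{lemma}

\begin{proof}
Cutting one edge divides a zigzag into two pieces and puts its morphism in the form of Lemma \ref{lem:block}, where $f$ belongs to the piece containing the target of that edge. Cutting $Z_0$ at $b$, cutting $Z_0$ at $a$, and cutting $Z_1$ at $qb$, we get
\[
Z_0\in Z_1*\one[1],\qquad Z_0\in\Cone(b)*Z_2,\qquad Z_1\in Z_3*\Cone(a).
\]
Tensoring with $q$ is an exact autoequivalence, so it preserves sums and cones, and $Z_{k+2}\cong qZ_k$. Also $\Cone(b)\cong\lambda_i^{-1}\Lambda_i$ and $\Cone(a)\cong\lambda_i^{-1}\Lambda_j$. Rotating gives the three triangles.
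\end{proof}

\subsection{Substitution}
The next lemma expresses the fact that $c_{i,j}$ is a multiple of $f-\kappa_i$.

\begin{lemma}\label{lem:sub}
Let $i\neq j$ and $X,Y\in\cA$. If $X\Lambda_iY=0$, then $X\bC_{i,j}Y=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:per1} or \eqref{eq:per2}, there is a small scalar $q$ and a morphism between $\bC_{i,j}$ and $q\,\bC_{i,j}$ whose cone is a scalar multiple of $\Lambda_i$. Since scalars commute with $X$, the exact functor $X\otimes(-)\otimes Y$ kills this cone, and $N=X\bC_{i,j}Y$ satisfies $qN\cong N$. Apply Lemma \ref{lem:nak}.
\end{proof}

\section{The diagonalization theorem}\label{sec:diag}

We now follow \S\ref{ss:LA}. The only properties of the $\bC_{i,j}$ we use are the triangle \eqref{eq:unit} and Lemma \ref{lem:sub}. Recall that $\cA_i=\{M\in\cA:\Lambda_iM=0\}$.

\subsection{Eigenobjects}

\begin{lemma}\label{lem:eigen}
Let $M\in\cA_i$.
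\begin{itemize}
\item[(a)] The objects $\Lambda_kM$ and $\bC_{k,l}M$ lie in $\cA_i$, for all $k$ and all $l\neq k$.
\item[(b)] $\bP_iM\cong M$, and $\bP_jM=0$ for $j\ne i$.
\item[(c)] $\Hom(N,M)=0$ for all $N\in\cA_j$ with $j>i$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Scalars preserve $\cA_i$. So $\lambda_kM$ and $FM\cong\lambda_iM$ lie in $\cA_i$, and so does the cone $\Lambda_kM$. Thus $\Lambda_i\Lambda_kM=0$, and Lemma \ref{lem:sub} gives $\Lambda_i\bC_{k,l}M=0$.

(b) For $j\neq i$, Lemma \ref{lem:sub} gives $\bC_{i,j}M=0$, so $\bC_{j,i}M\cong M$ by \eqref{eq:unit}. Hence $\bP_iM\cong M$. The product $\bP_j$ has a factor $\bC_{i,j}$, which kills $\cA_i$, and the factors to its right preserve $\cA_i$ by (a). Hence $\bP_jM=0$.

(c) Let $g\colon N\to M$. We have $(\eta\otimes\Id_M)\circ g=(\Id\otimes g)\circ(\eta\otimes\Id_N)$, which factors through $\bC_{j,i}N=0$. But $\eta\otimes\Id_M$ is invertible because $\bC_{i,j}M=0$. So $g=0$.
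\end{proof}

\subsection{Primary decomposition}
Say that a subset $J\subset I$ \emph{kills} $M$ if $\big(\bigotimes_{k\in J}\Lambda_k\big)M=0$ for every ordering of the factors.

\begin{proposition}\label{prop:primary}
If $I$ kills $M\in\cA$, then $M\in\bP_rM*\cdots*\bP_0M$, and $\bP_iM\in\cA_i$ for all $i$.
\end{proposition}

\begin{proof}
Let $\cS=\cA_r*\cdots*\cA_0$. We have $\cA_i*\cA_i\subset\cA_i$. For $i<j$, every extension in $\cA_i*\cA_j$ splits, as its connecting map is zero by Lemma \ref{lem:eigen}(c). So $\cA_i*\cA_j\subset\cA_j*\cA_i$. These two rules let us sort the factors of $\cS*\cS$, and give $\cS*\cS\subset\cS$.

We claim that an object $N$ killed by a nonempty $J\subset I$ lies in $\cS$. If $J=\{i\}$, then $N\in\cA_i\subset\cS$. Otherwise choose $i<j$ in $J$. By Lemma \ref{lem:sub}, the set $J\smallsetminus\{i\}$ kills $\bC_{i,j}N$, and $J\smallsetminus\{j\}$ kills $\bC_{j,i}N$. By \eqref{eq:unit} and induction on $|J|$,
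\[
N\in\bC_{i,j}N*\bC_{j,i}N\subset\cS*\cS\subset\cS .
\]

Thus $M\in L_r*\cdots*L_0$ for some $L_k\in\cA_k$. Apply $\bP_i\otimes(-)$. By Lemma \ref{lem:eigen}(b) and \eqref{eq:layer}, we get $\bP_iM\cong\bP_iL_i\cong L_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts \textup{(1)--(3)}]
Condition (PD1) says that $I$ kills $\one$. So Proposition \ref{prop:primary} and Lemma \ref{lem:conv} give (3), along with $\Lambda_i\bP_i=0$. Starting from $\big(\bigotimes_{j\ne i}\Lambda_j\big)\Lambda_i=0$ and using Lemma \ref{lem:sub} to replace each $\Lambda_j$ in turn by $\bC_{j,i}$, we get $\bP_i\Lambda_i=0$. This proves (2).

Lemma \ref{lem:eigen}(b) with $M=\bP_i$ gives idempotence and orthogonality. By (PD2), some ordering $K$ of $\bigotimes_{j\ne i}\Lambda_j$ is nonzero. It lies in $\cA_i$ by (PD1), so $\bP_iK\cong K\ne0$. Hence $\bP_i\ne0$.
\end{proof}

\subsection{Tightness}

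\begin{proof}[Proof of Theorem \ref{thm:main}, part \textup{(4)}]
An object $N\in\cV_i\cap\cV_j$ satisfies $\lambda_iN\cong FN\cong\lambda_jN$. If $\lambda_i^{-1}\lambda_j$ is small on $\cV$, then $N=0$ by Lemma \ref{lem:nak}, as asserted.

If $\bP_iM\cong M$, then $\Lambda_iM=0$ by (2). For the converse, note that $\Lambda_i\bP_k\in\cA_k$ for all $k$, by Lemma \ref{lem:eigen}(a). Applying $\bP_j\Lambda_i\otimes(-)$ to (3), and using Lemma \ref{lem:eigen}(b) and \eqref{eq:layer}, we find
\[
\bP_j\Lambda_i\cong\bP_j\Lambda_i\bP_j\cong\Lambda_i\bP_j .
\]
So if $\Lambda_iM=0$ and $j\ne i$, then $\bP_jM\in\cV_i\cap\cV_j=0$. Applying $(-)\otimes M$ to (3) now gives $M\cong\bP_iM$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Further consequences}\label{sec:gen}

\subsection{Repeated eigencones}

\begin{corollary}
For an admissible family, \textup{(PD1)} implies \textup{(PD3)}.
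\end{corollary}

\begin{proof}
By Lemma \ref{lem:eigen}(a), a product in which each $\Lambda_i$ occurs kills each $\cA_i$. By Proposition \ref{prop:primary} it therefore kills $\one$.
\end{proof}

\subsection{Relative diagonalization}
Proposition \ref{prop:primary} applies to objects other than $\one$, so the method also handles the relative situation of \cite[Theorem 8.2]{EH}. We state the result for total orders, and do not keep track of the partial orders considered there.

\begin{corollary}
Suppose that $\one\in E_m*\cdots*E_0$, where $E_xE_y=0$ for $x\neq y$ and $E_xF\cong FE_x$. For each $x$ let an admissible family of maps to $F$ be given, with cones $\Lambda^x_i$ and associated objects $\bC^x_{i,j}$ and $\bP^x_i$, such that $E_x\bigotimes_i\Lambda_i^x=0$ in every order. Then $E_x$ is an iterated extension of the objects $\bP_i^xE_x$, in decreasing order of $i$. As $(x,i)$ varies these objects are orthogonal idempotents, possibly zero, and $\Lambda_i^x$ kills $\bP_i^xE_x$ on both sides.
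\end{corollary}

\begin{proof}
Consider the objects $T$ with $E_xTE_y=0$ for all $x\ne y$. They include the scalars and $F$, hence every $\Lambda^z_i$, and hence every $\bC^z_{i,j}$ by Lemma \ref{lem:sub}. For such $T$, \eqref{eq:layer} gives $E_xT\cong E_xTE_x\cong TE_x$. So $E_x$ is idempotent and commutes with all the objects in question.

Proposition \ref{prop:primary} with $M=E_x$ now gives the extension, and $\Lambda^x_i\bP^x_iE_x=0$. Lemma \ref{lem:sub} gives $\bP_i^xE_x\Lambda_i^x\cong E_x\bP_i^x\Lambda_i^x=0$. Idempotence and orthogonality for fixed $x$ follow from Lemma \ref{lem:eigen}(b), and orthogonality for $x\ne y$ follows from $E_xE_y=0$.
\end{proof}

\begin{thebibliography}{Hog20}

\bibitem[Bal]{Bal} P.~Balmer, \emph{Spectra, spectra, spectra -- tensor triangular spectra versus Zariski spectra of endomorphism rings}, Algebr. Geom. Topol. \textbf{10} (2010), 1521--1563.

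\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BK]{BK} A.~Bondal and M.~Kapranov, \emph{Representable functors, Serre functors, and mutations}, Math. USSR-Izv. \textbf{35} (1990), 519--541.

\bibitem[EH]{EH} B.~Elias and M.~Hogancamp, \emph{Categorical diagonalization}, arXiv:1707.04349.

\bibitem[GNR]{GNR} E.~Gorsky, A.~Negu\c{t} and J.~Rasmussen, \emph{Flag Hilbert schemes, colored projectors and Khovanov-Rozansky homology}, arXiv:1608.07308.

\bibitem[Hog17]{Hog17} M.~Hogancamp, \emph{Idempotents in triangulated monoidal categories}, arXiv:1703.01001.

\bibitem[Hog20]{Hog20} M.~Hogancamp, \emph{Constructing categorical idempotents}, arXiv:2002.08905.

\bibitem[NVY]{NVY} D.~Nakano, K.~Vashaw and M.~Yakimov, \emph{A Chinese remainder theorem and Carlson's theorem for monoidal triangulated categories}, arXiv:2311.17883.

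\end{thebibliography}

\end{document}
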